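# A short proof of the convolution theorem on a cone, without analytic continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu (2026) proved a convolution theorem for directionally pathwise differentiable functionals. If an estimator is regular along a convex cone of scores, the directional derivative agrees on the cone with a bounded linear functional, and the limit law of the estimator has the corresponding Gaussian factor. We prove the full theorem in about a page. One derivative gives linearity and boundedness together. Euler's limit $(1+z/k)^k\to e^z$ then gives independence of the residual, in finite and infinite dimensions at once. The proof uses no analytic continuation, completeness theorem, Basu's theorem, or averaging over priors.

## 1. The theorem

Let $X_1,\dots,X_n$ be i.i.d. with law in a model $\mathcal P$, and fix $P\in\mathcal P$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2^0(P)$, the mean-zero subspace of $L_2(P)$. Write $\rightsquigarrow$ for convergence in law.

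A *path with score* $h\in L_2^0(P)$ is a family $P_{s,h}\in\mathcal P$, $0\le s<\varepsilon$, starting at $P$ and satisfying

$$
\int\Big[\frac{dP_{s,h}^{1/2}-dP^{1/2}}{s}-\frac12h\,dP^{1/2}\Big]^2\to0\qquad(s\downarrow0).
$$

Given such a path, let $Q_{n,h}$ be the $n$-fold product of $P_{1/\sqrt n,\,h}$. For a functional $\Psi:\mathcal P\to\mathbb R$ and estimators $T_n$, put

$$
S_n=\sqrt n\,\{T_n-\Psi(P)\},\qquad \Delta_n(h)=\frac1{\sqrt n}\sum_{j=1}^nh(X_j).
$$

The hypotheses are those of Xu [12, Theorem 1].

**(A) Paths.** $\mathcal T$ is a closed linear subspace of $L_2^0(P)$, and every $h\in\mathcal T$ is the score of a path.

**(B) Directional differentiability.** There is a positively homogeneous map $\gamma:\mathcal T\to\mathbb R$ such that $s^{-1}\{\Psi(P_{s,h})-\Psi(P)\}\to\gamma(h)$ as $s\downarrow0$, for every path with score $h\in\mathcal T$.

**(C) Regularity along a cone.** $C\subseteq\mathcal T$ is a convex cone, and $S_n\rightsquigarrow L$ under $P^n$. For every path with score $h\in C$,

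$$
\sqrt n\,\{T_n-\Psi(P_{1/\sqrt n,\,h})\}\rightsquigarrow L\quad\text{under }Q_{n,h}.
$$

No moments of $L$ are assumed. Let $H$ be the closure of $\operatorname{span}C=C-C$.

For a finite-dimensional subspace $W\subseteq H$, a **limit on $W$** is any subsequential limit in law $(S,\Delta)$ of $(S_n,\Delta_n|_W)$ under $P^n$. Here $\Delta$ is a random linear functional on $W$, identified with its values on a basis.

> **Theorem.** Assume (A), (B) and (C).
>
> 1. There is a unique $\psi\in H$ such that $\gamma(h)=\langle\psi,h\rangle$ for all $h\in C$. Thus $\gamma$ agrees on $C$ with a bounded linear functional, and in particular is Lipschitz on $C$.
>
> 2. There is a probability law $M$ such that
> $$L=N(0,\|\psi\|^2)*M.$$
> If $W\subseteq H$ is finite-dimensional and contains $\psi$, and $(S,\Delta)$ is any limit on $W$, then $S-\Delta(\psi)$ has law $M$ and is independent of $\Delta$.

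This contains Theorem 1 of [12], where $\psi$ and $M$ are called $\tilde\psi_C$ and $M_C$. The last assertion is made there only when $\operatorname{span}C$ is finite-dimensional, with $W=\operatorname{span}C$.

## 2. Previous proofs and what is new

When the derivative is assumed linear, part 2 is the convolution theorem of Hájek [3], Inagaki [5] and Le Cam [7]. A version for convex cones is in van der Vaart [11, Theorem 25.20]. The two shortest proofs I know are these.

- Bickel's proof continues a characteristic-function identity to complex values of the local parameter. See [9], [1], and also Droste and Wefelmeyer [2].
- Janssen and Ostrovski [6] use bounded completeness, prove that the residual is ancillary, and apply Basu's theorem. They also treat restricted and infinite-dimensional parameter sets.

Other proofs use diffuse priors, invariant means or fixed-point theorems, and are surveyed in [6].

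Part 1 descends from van der Vaart [10] and Hirano and Porter [4], who showed that regular estimability forces differentiability. The only previous proof I know of the combined statement on an arbitrary convex cone is Xu's [12], which follows Bickel's method.

**What is new here is the proof.** Its main device is the formula

$$
e^{i(x-y)}=\lim_{k\to\infty}\big\{1+i(e^{x/k}-e^{y/k})\big\}^k .
$$

Put $x=\Delta(g)$ and $y=\Delta(h)$ with $g,h\in C$. Each term on the right is then a finite linear combination of limiting likelihood ratios *from the cone*. The left side is the Fourier character at $g-h$, an arbitrary point *of its span*. One application of dominated convergence therefore passes both from the cone to its span and from likelihood ratios to characteristic functions. Only two elements of the cone are needed at a time, so the dimension plays no role.

The surrounding ideas are classical. Step 0 below is Le Cam's third lemma. Step 1 follows the differentiation idea of [10, 4], in the form of the Cramér–Rao argument for a bounded increasing function of the estimator. Testing a difference of two statistics against likelihood ratios, as in Step 2, is the usual opening of a completeness argument. Approximation by polynomials in an exponential goes back to Lerch's uniqueness theorem for Laplace transforms [8].

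## 3. The proof

We use basic facts about weak convergence in $\mathbb R^d$, the central limit theorem, uniqueness of characteristic functions, and the Riesz representation theorem. The only statistical input is local asymptotic normality [11, Lemma 25.14], which does not involve the estimator. It says that the density $\Lambda_{n,h}$ of the $P^n$-absolutely continuous part of $Q_{n,h}$ satisfies

$$
\log\Lambda_{n,h}=\Delta_n(h)-\tfrac12\|h\|^2+o_{P^n}(1).\tag{1}
$$

By tightness, a limit exists on every finite-dimensional $W\subseteq H$. Passing to a further subsequence extends it to any larger finite-dimensional subspace, without changing the law of the original variables. In every limit, $S\sim L$ and $\Delta$ is centered Gaussian with $E[\Delta(u)\Delta(v)]=\langle u,v\rangle$.

### Step 0. Tilting translates $S$

For every limit on $W$, every $h\in C\cap W$ and every bounded continuous $f:\mathbb R\to\mathbb C$,

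$$
E f\big(S+\gamma(h)\big)=E\big[f(S)\,e^{\Delta(h)-\|h\|^2/2}\big].\tag{2}
$$

By linearity it suffices to prove this for $0\le f\le1$. Choose a path with score $h$. By (B) and (C), $S_n\rightsquigarrow S+\gamma(h)$ under $Q_{n,h}$. Along the subsequence defining the limit, (1) and the portmanteau theorem give

$$
Ef(S+\gamma(h))=\lim E_{Q_{n,h}}f(S_n)\ \ge\ \liminf E_{P^n}[f(S_n)\Lambda_{n,h}]\ \ge\ E\big[f(S)e^{\Delta(h)-\|h\|^2/2}\big].
$$

The same inequality holds for $1-f$. Since $Ee^{\Delta(h)-\|h\|^2/2}=1$, equality follows.

### Step 1. The derivative is linear and bounded on $C$

Take $f=c\arctan$, with $c>0$ chosen so that $\int f'\,dL=1$. This is possible because $0<\arctan'\le1$. The constant $K=\sup|f|$ depends only on $L$.

Let $h_1,\dots,h_r\in C$, and take a limit on their span. Apply (2) to $sh_j$ for $s\ge0$, use $\gamma(sh_j)=s\gamma(h_j)$, and take the right derivative at $s=0$. This gives

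$$
\gamma(h_j)=E[f(S)\Delta(h_j)].
$$

Differentiation under the expectations is valid because $f$ and $f'$ are bounded and $\Delta(h_j)$ has all exponential moments. Hence, for all real $a_1,\dots,a_r$,

$$
\Big|\sum_j a_j\gamma(h_j)\Big|=\Big|E\Big[f(S)\,\Delta\Big(\sum_j a_jh_j\Big)\Big]\Big|\le K\Big\|\sum_j a_jh_j\Big\|.\tag{3}
$$

So $\sum_j a_jh_j\mapsto\sum_j a_j\gamma(h_j)$ is a well-defined bounded linear functional on $\operatorname{span}C$. Let $\psi$ be the Riesz representer of its unique continuous extension to $H$. This proves part 1.

### Step 2. The residual is independent of the scores

Let $W\subseteq H$ be finite-dimensional with $\psi\in W$, and let $(S,\Delta)$ be a limit on $W$. Let $\varphi$ be the characteristic function of $L$. Fix $t\in\mathbb R$ and put

$$
m(t)=\varphi(t)\,e^{t^2\|\psi\|^2/2},\qquad D=e^{itS}-m(t)\,e^{it\Delta(\psi)}.
$$

Then $ED=0$ and $|D|\le1+|m(t)|$.

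Take $g,h\in C$, and extend the limit to $W+\operatorname{span}\{g,h\}$. Let $v=ag+bh$ with $a,b\ge0$, so that $v\in C$. By (2), tilting by $e^{\Delta(v)-\|v\|^2/2}$ translates the law of $S$ by $\gamma(v)=\langle\psi,v\rangle$. It translates the normal law of $\Delta(\psi)$ by the same amount, as one sees by completing the square. The tilted mean of $D$ is therefore $e^{it\langle\psi,v\rangle}ED=0$. That is,

$$
E\big[D\,e^{a\Delta(g)+b\Delta(h)}\big]=0\qquad(a,b\ge0).\tag{4}
$$

For integers $k\ge1$ and real $x,y$, define

$$
p_k(x,y)=\big\{1+i(e^{x/k}-e^{y/k})\big\}^k .
$$

Expanding the power shows that $p_k$ is a finite linear combination of functions $e^{ax+by}$ with $a,b\ge0$. So (4) gives $E[D\,p_k(\Delta(g),\Delta(h))]=0$.

Since $k(e^{x/k}-e^{y/k})\to x-y$, we have $p_k(x,y)\to e^{i(x-y)}$. Moreover,

$$
|p_k(x,y)|\le\big\{1+(e^{|x|/k}-1)+(e^{|y|/k}-1)\big\}^k\le e^{|x|+|y|},
$$

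by the inequalities $|e^s-1|\le e^{|s|}-1$ and $1+\alpha+\beta\le(1+\alpha)(1+\beta)$ for $\alpha,\beta\ge0$. As $e^{|\Delta(g)|+|\Delta(h)|}$ is integrable, dominated convergence yields

$$
E\big[D\,e^{i\Delta(g-h)}\big]=0.\tag{5}
$$

For any $w\in W$, (5) and $|e^{ix}-e^{iy}|\le|x-y|$ now give

$$
\big|E[D\,e^{i\Delta(w)}]\big|\le(1+|m(t)|)\,\|w-(g-h)\|.\tag{6}
$$

The left side is determined by the original limit on $W$, so it does not depend on $g$, $h$ or the extension. Since $C-C$ is dense in $H$, it is zero.

Take $w=u-t\psi$ with $u\in W$, and write $R=S-\Delta(\psi)$. The equation $E[De^{i\Delta(w)}]=0$ becomes

$$
E\,e^{itR+i\Delta(u)}=m(t)\,E\,e^{i\Delta(u)}\qquad(t\in\mathbb R,\ u\in W).\tag{7}
$$

At $u=0$, this says that $R$ has characteristic function $m$. Its law $M$ therefore depends on neither $W$ nor the subsequence. For general $u$, (7) says that $R$ and $\Delta$ are independent. Finally, $S=\Delta(\psi)+R$ gives $L=N(0,\|\psi\|^2)*M$. ∎

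## 4. Comparison

Xu's proof [12, Appendix A] also starts from (1) and Le Cam's third lemma. The table lists what each proof does after that point.

| Task | Proof in [12] | Here |
|---|---|---|
| Linearity on $C$ | Bound $\gamma$ locally by tightness, take a local logarithm of an analytic function, check consistency outside a simplicial subcone, and glue over subspaces | Inequality (3) |
| Boundedness | Prove the finite-dimensional convolution theorem first, then argue by contradiction | The same inequality |
| From the cone to its span | Continue analytically from an orthant to $\mathbb R^d$ | Euler's limit, giving (5) |
| From tilts to characteristic functions | Continue twice more, into $\mathbb C^d$ | The same limit |
| Infinite dimension | Approximate by finite-dimensional representers and apply Lévy's continuity theorem | Inequality (6), which also retains independence |

One can assemble a shorter proof than Xu's from the older literature, by differentiating as in [10, 4] for part 1 and then using one of the two classical routes for part 2. Each route still needs more than Step 2 does.

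- **Bickel's route** must show that a transform is entire and invoke the identity theorem from an orthant. It then needs a limiting argument when $\psi\notin\operatorname{span}C$.
- **The route of [6]** needs bounded completeness of a restricted Gaussian shift family, whose standard proof is again analytic continuation. It then needs an ancillarity argument and Basu's theorem.

Step 2 invokes none of these results. The one consequence of completeness that it needs is the implication from (4) to (5), and this is proved directly from the formula for $p_k$.

## 5. Remarks

**Convergence of the whole sequence.** By (7), all limits on $W$ have the same law. With tightness, this shows that for any $u_1,\dots,u_r\in H$,

$$
\big(S_n-\Delta_n(\psi),\ \Delta_n(u_1),\dots,\Delta_n(u_r)\big)\rightsquigarrow M\otimes N\big(0,(\langle u_j,u_l\rangle)_{j,l}\big)\quad\text{under }P^n.
$$

**Hypotheses used.** The proof uses only one path for each $h\in C$. It does not use closedness of $\mathcal T$ or $C$, separability of $H$, or continuity of $\gamma$.

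**The two limit laws in (C).** Regularity could be stated with a common limit $L'$ that is not assumed equal to $L$. This gives nothing more general, even if the cone is allowed to omit $0$. For $h\in C$ and $s>0$, the argument of Step 0 gives

$$
\int f(x+s\gamma(h))\,dL'(x)=E\big[f(S)e^{s\Delta(h)-s^2\|h\|^2/2}\big].
$$

Letting $s\downarrow0$ shows that $L'=L$. Identity (2) is trivial at $h=0$, so the proof applies to $C\cup\{0\}$.
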